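\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calX}{\mathcal X}
\newcommand{\W}{\mathsf W}
\newcommand{\Z}{\mathsf Z}
\newcommand{\sfG}{\mathsf G}
\newcommand{\sfe}{\mathsf e}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\spr}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
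\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Sharp asymptotics and Gaussian fluctuations\\ of self-repelling polymers in a force field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider self-repelling polymers on $\bbZ^d$ with prescribed length $n$ and prescribed endpoints, all of whose monomers feel the same force. For $d=2$ and a force along a lattice axis, Khettabi and Velenik computed the free energy and proved concentration around a deterministic curve. For every $d\ge2$ and every direction of the force, we determine the partition function up to a factor $1+O(1/n)$, prove Gaussian concentration on the optimal scale $\sqrt n$, and show that the fluctuations converge to an explicit Gaussian bridge. These results hold for all endpoints short of full extension, except for an arc of endpoints for which the tension vanishes somewhere along the chain. On that arc we still obtain the free energy and the limit shape, and we show that the Gaussian limit can fail. We also treat smooth non-constant fields.
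\end{abstract}

\section{Introduction}

A polymer pulled at its ends carries the same tension everywhere. For repulsive interactions this situation is well understood. Any nonzero tension stretches the chain \cite{BCKM,Chayes,IV,Beaton}, and the Ornstein--Zernike theory of Ioffe and Velenik \cite{IV} represents it as a string of independent, identically distributed pieces, from which local limit theorems follow.

A polymer hanging between two points under its own weight carries a tension whose size and direction change from one monomer to the next. Khettabi and Velenik \cite{KV} studied this problem on $\bbZ^2$, for a vertical field and endpoints that are macroscopically separated in the horizontal direction. They solved the associated variational problem, found the partition function up to a factor $e^{o(n)}$, and showed that the polymer stays within distance $o(n)$ of the rescaled minimizer.

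Here we find the partition function up to a factor $1+O(1/n)$ and identify the fluctuations around the minimizer, in any dimension and for any direction of the field. The closest earlier results of comparable precision concern planar models with an area constraint, which also produces a slowly varying tilt. Dobrushin and Hryniv obtained inhomogeneous Gaussian limits for random walks \cite{DH96} and for low-temperature Ising interfaces \cite{DH97}. Hryniv and Ioffe \cite{HI} obtained sharp asymptotics for planar self-avoiding paths of free length enclosing a given area.

The main difficulty is that the direction of the chain turns, so that in general no single renewal decomposition applies along its whole length. We use renewals only inside short windows, where they allow two independent polymers to exchange their tails. This expresses the logarithm of the partition function as a sum of local terms. A reversal symmetry then shows that, to first order, each term takes the value it would have under constant tension.

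\paragraph{Notation conventions.}
The constants $c,C>0$ may change from line to line. We write $|\cdot|$ for the Euclidean norm, for cardinality and for the length of a path. The product $\spr\cdot\cdot$ is extended bilinearly to $\bbC^d$, and $H_F$ is the Hessian of $F$. For integers $b\le b'$, the \emph{interval} $(b,b']$ is $\{b+1,\dots,b'\}$. A partition function followed by $[\calE]$ is restricted to the paths in $\calE$.

\subsection{Self-repelling polymers}

Let $d\ge2$ and $E=\{\pm e_1,\dots,\pm e_d\}$. We identify a nearest-neighbor path $(\gamma_0,\dots,\gamma_n)$, $\gamma_0=0$, with its sequence of steps $\xi=(\xi_1,\dots,\xi_n)\in E^n$, and write concatenation as juxtaposition. The displacement is $X=\sum_j\xi_j$, and $\ell_x$ is the number of $k\in\{0,\dots,n\}$ with $\gamma_k=x$. As in \cite{KV}, we fix $\phi:\bbZ_{\ge0}\to[0,\infty]$ with
\[
\phi(0)=\phi(1)=0,\qquad \phi(k+l)\ge\phi(k)+\phi(l),
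\]
and set $\W(\xi)=\exp(-\sum_x\phi(\ell_x))$. This covers the simple random walk, the self-avoiding walk and the Domb--Joyce model.

The weight $\W$ lies in $[0,1]$ and equals $1$ on self-avoiding paths. It is invariant under the lattice symmetries and under the \emph{reversal} $(\xi_1,\dots,\xi_n)\mapsto(\xi_n,\dots,\xi_1)$. For a step $u$ and possibly empty paths $\xi,\xi'$, superadditivity gives
\begin{equation}\label{eq:rep}
\W(\xi\,u\,\xi')\le\W(\xi)\W(\xi'),
\end{equation}
with equality if no vertex is visited both before and after the step $u$.

\subsection{Thermodynamic quantities}

For $h\in\bbC^d$ let $\Z^h_n=\sum_{\xi\in E^n}\W(\xi)e^{\spr hX}$. For real $h$, let $\bbP^h_n$ be the corresponding probability measure. The free energy and the rate function are
\[
f(h)=\lim_{n\to\infty}\tfrac1n\log\Z^h_n,\qquad J(v)=\sup_{h\in\bbR^d}\{\spr hv-f(h)\}.
\]
On $\bbR^d\setminus\{0\}$, the function $f$ is analytic, $H_f$ is positive definite, and the \emph{amplitude}
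\[
\chi(h)=\lim_{n\to\infty}e^{-nf(h)}\Z^h_n
\]
exists and is positive and analytic. These facts belong to the theory of \cite{IV}. We reprove them in Section~\ref{sec:thermo}, because we need a specific form of the underlying renewal structure. For the simple random walk, $f(h)=\log\sum_i2\cosh h_i$ and $\chi=1$.

\subsection{Main results}

Endpoints $x\in\bbZ^d$ of paths of length $n$ are always assumed to satisfy $\|x\|_1\equiv n\pmod2$. For a potential $V:\bbR^d\to\bbR$, let
\[
\Z^V_{n,x}=\sum_{\xi\in E^n:\,X=x}\W(\xi)\exp\Bigl(-\sum_{k=1}^nV(\gamma_k/n)\Bigr),
\]
and let $\bbP^V_{n,x}$ be the corresponding probability measure. The constant field is the case $V=\spr g\cdot$ with $g\in\bbR^d\setminus\{0\}$; we then write $g$ in place of $V$. The rescaled polymer $\zeta_n:[0,1]\to\bbR^d$ is the linear interpolation of $\zeta_n(k/n)=\gamma_k/n$.

\subsubsection{The variational problem}

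Let $\calL$ be the set of curves $\zeta:[0,1]\to\bbR^d$ that start at $0$ and are $1$-Lipschitz for $\|\cdot\|_1$. It is compact in the uniform topology. Let $\calL_a=\{\zeta\in\calL:\zeta(1)=a\}$ and
\[
\calB_V(\zeta)=\int_0^1\bigl[J(\zeta'(t))+V(\zeta(t))\bigr]\dd t .
\]
The solution found in \cite{KV} extends as follows.

\begin{proposition}\label{pro:VP}
Let $g\ne0$ and $\|a\|_1<1$. There is a unique $p\in\bbR^d$ with $\int_0^1\nabla f(p+tg)\,\dd t=a$, and it depends continuously on $(g,a)$. Set
\[
h_*(t)=p+tg,\qquad \eta_*(t)=\int_0^t\nabla f(h_*(s))\,\dd s .
\]
Then $\eta_*$ is the unique minimizer of $\calB_g$ on $\calL_a$, and the minimum is
\[
\Psi(g,a)=\spr{h_*(1)}a-\int_0^1f(h_*(t))\,\dd t .
\]
\end{proposition}

We call $h_*$ the \emph{tension}. The pair $(g,a)$ is \emph{taut} if $h_*$ has no zero in $[0,1]$, and \emph{slack} otherwise. The taut pairs form an open set. For given $g$, the slack endpoints form the arc
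\begin{equation}\label{eq:arc}
a=\int_0^1\nabla f\bigl((t-t_0)g\bigr)\,\dd t,\qquad t_0\in[0,1].
\end{equation}
If $g$ lies on a coordinate axis, then so does this arc, by symmetry.

\subsubsection{Statement of the main results}

For a taut pair, let $\Sigma(t)=\int_0^tH_f(h_*(s))\,\dd s$. Let $Y$ be the continuous centered Gaussian process in $\bbR^d$ with
\begin{equation}\label{eq:cov}
\bbE\bigl[Y(s)Y(t)^{\mathsf T}\bigr]=\Sigma(s)-\Sigma(s)\Sigma(1)^{-1}\Sigma(t),\qquad 0\le s\le t\le1 .
\end{equation}
This is the Gaussian process with independent increments and covariance $\Sigma(t)$, conditioned to vanish at time $1$.

\begin{theorem}\label{thm:Z}
Let $\calK$ be a compact set of taut pairs. With $a=x/n$, and uniformly in $(g,a)\in\calK$ as $n\to\infty$,
\[
\Z^g_{n,x}=\frac{2\sqrt{\chi(h_*(0))\,\chi(h_*(1))}}{\sqrt{(2\pi n)^d\det\Sigma(1)}}\;
e^{-n\Psi(g,a)-\spr ga/2}\,\bigl(1+O(1/n)\bigr).
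\]
\end{theorem}

Under $\bbP^g_{n,x}$, set $Y_n=\sqrt n\,(\zeta_n-\eta_*)$, where $\eta_*$ is the minimizer for $(g,x/n)$.

\begin{theorem}\label{thm:fluct}
Let $\calK$ be a compact set of taut pairs.
\begin{enumerate}
\item There are $c,C,n_0$ such that, for $n\ge n_0$, $(g,x/n)\in\calK$ and all $r\ge0$,
\[
\bbP^g_{n,x}\bigl(\|Y_n\|_\infty\ge r\bigr)\le Ce^{-cr^2}.
\]
\item If $(g_n,x_n/n)\to(g,a)\in\calK$, then under $\bbP^{g_n}_{n,x_n}$ the process $Y_n$ converges in law to $Y$ in $C([0,1];\bbR^d)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the notation of \cite{KV}, the model studied there has $d=2$, length $n=L_N$, endpoint $x=A_N=(N,\lfloor aN\rfloor)$ and field $(L_N/N)ge_2$. The endpoint is macroscopically off the vertical axis, so every case considered there is taut. Theorem~\ref{thm:Z} therefore sharpens \cite[Theorem~1.3]{KV}. Theorem~\ref{thm:fluct} sharpens \cite[Theorem~1.4 and Corollary~1.5]{KV}: the bound $e^{-c_\epsilon N}$ for fixed $\epsilon$ becomes $Ce^{-c\epsilon^2N}$ for all $\epsilon$ simultaneously, and by the second part this scale cannot be improved. The component of $Y$ normal to $\eta_*$ describes the fluctuations of the trace, and the tangential component describes the sliding of monomers along it.
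\end{remark}

\subsubsection{Slack endpoints}

If $0<t_0<1$ in \eqref{eq:arc}, the minimizer folds back on itself: $\eta_*(t_0+s)=\eta_*(t_0-s)$. The free energy and the limit shape are insensitive to this.

\begin{theorem}\label{thm:all}
Let $g\ne0$ and $\|a\|_1<1$, and let $x_n/n\to a$ with $x_n\ne0$. Then $-\frac1n\log\Z^g_{n,x_n}\to\Psi(g,a)$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, for large $n$,
\[
\bbP^g_{n,x_n}\bigl(\|\zeta_n-\eta_*\|_\infty\ge\epsilon\bigr)\le e^{-c_\epsilon n}.
\]
\end{theorem}

The condition $x_n\ne0$ is needed because $\Z^g_{n,0}=0$ for the self-avoiding walk. The fluctuations do feel the fold, so that tautness cannot be dropped from the invariance principle.

\begin{proposition}\label{pro:fold}
Consider the self-avoiding walk on $\bbZ^2$ with $g=|g|e_2$. Let $a$ be given by \eqref{eq:arc} with $0<t_0<1$, and let $x_n\in\bbZ e_2\setminus\{0\}$ satisfy $x_n/n\to a$. If $\calX$ is a subsequential limit in law of $\spr{Y_n}{e_1}$ in $C[0,1]$, then almost surely
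\[
s\mapsto\calX(t_0+s)-\calX(t_0-s),\qquad 0<s<\min(t_0,1-t_0),
\]
does not take both signs. In particular, $Y_n$ does not converge to a process whose finite-dimensional distributions on $(0,1)$ are nondegenerate Gaussians.
\end{proposition}

We do not determine the prefactor or the limit law at slack endpoints. We expect this to require quantitative information on the critical point $h=0$.

\subsubsection{Non-constant fields}

Let $V\in C^2(\bbR^d)$ and $\|a\|_1<1$. We make three assumptions.
\begin{itemize}
\item[(V1)] $\calB_V$ has a unique minimizer $\eta_*$ on $\calL_a$.
\item[(V2)] The minimizer is taut: $\eta_*'=\nabla f(h_*)$ and $h_*'=\nabla V(\eta_*)$ for some nowhere vanishing $h_*\in C^1([0,1];\bbR^d)$.
\item[(V3)] It is nondegenerate: $\calI(y)+\calQ(y)>0$ for all nonzero $y$ in the Sobolev space $H^1_0([0,1];\bbR^d)$, where
\[
\calI(y)=\tfrac12\int_0^1\spr{y'}{H_f(h_*)^{-1}y'}\,\dd t,\qquad
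\calQ(y)=\tfrac12\int_0^1\spr y{H_V(\eta_*)y}\,\dd t .
\]
\end{itemize}
Define $\Sigma$, $Y$ and $Y_n$ from $h_*$ and $\eta_*$ by the same formulas as before.

\begin{theorem}\label{thm:V}
Assume \textup{(V1)--(V3)} and let $x_n=na+O(1)$. Then $\bbE[e^{-\calQ(Y)}]<\infty$ and
\begin{multline*}
\Z^V_{n,x_n}=(1+o(1))\,\frac{2\sqrt{\chi(h_*(0))\,\chi(h_*(1))}}{\sqrt{(2\pi n)^d\det\Sigma(1)}}\,\bbE\bigl[e^{-\calQ(Y)}\bigr]\\
\times\exp\Bigl(-n\calB_V(\eta_*)-\spr{h_*(1)}{x_n-na}-\tfrac12\bigl(V(a)-V(0)\bigr)\Bigr).
\end{multline*}
Under $\bbP^V_{n,x_n}$, the law of $Y_n$ converges to the law of $Y$ reweighted by the density $e^{-\calQ(Y)}/\bbE[e^{-\calQ(Y)}]$.
\end{theorem}

\subsection{Roadmap to the paper}

Section~\ref{sec:thermo} treats a constant tension. Section~\ref{sec:slow}, which is the core of the paper, treats a slowly varying one. Section~\ref{sec:VP} deals with the variational problem, and Section~\ref{sec:proofs} deduces the results stated above.

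\section{Properties of the thermodynamic quantities}\label{sec:thermo}

By \eqref{eq:rep}, the sequence $\Z_1^h\Z^h_{n-1}$ is submultiplicative for real $h$. Hence $f$ exists and $\Z_1^h\Z^h_{n-1}\ge e^{nf(h)}$. The functions $\frac1n\log\Z_n^h$ are convex and $1$-Lipschitz for $\|\cdot\|_\infty$. So is $f$, and the convergence is locally uniform. A straight path gives $f(h)\ge\|h\|_\infty$.

\subsection{Breaks and bridges}

We use the classical decomposition into bridges \cite{Kesten,CC}. Fix $\sfe\in E$ and call $\spr x\sfe$ the \emph{height} of $x$. A \emph{level} is a half-integer. A step is a \emph{break} of a path if it equals $\sfe$ and no other step crosses the same level. Equivalently, all vertices before it are strictly lower than all vertices after it. A \emph{bridge} is a path, possibly empty, whose first vertex has minimal height and whose last vertex has maximal height.

If the displayed step of $\xi\,\sfe\,\xi'$ is a break, then equality holds in \eqref{eq:rep}, and the other breaks are exactly those of $\xi$ and those of $\xi'$. Thus the paths having a break are, in a unique way, the concatenations
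\begin{equation}\label{eq:decomp}
\omega^{\mathrm L}\,\sfe\,\omega^1\,\sfe\cdots\omega^k\,\sfe\,\omega^{\mathrm R},\qquad k\ge0,
\end{equation}
of break-free paths, where $\omega^{\mathrm L}$ ends at its maximal height, $\omega^{\mathrm R}$ starts at its minimal height, and the $\omega^i$ are bridges. The weight $\W$ factorizes over these pieces.

Write $\beta=\spr h\sfe$ and $h^0=h-\beta\sfe$. The first lemma is an application of the Hammersley--Welsh decomposition \cite{HW}; compare \cite{BCKM,Beaton}.

\begin{lemma}\label{lem:strict}
If $\beta>0$, then $f(h)>f(h^0)$.
\end{lemma}

\begin{proof}
Let $\lambda=f(h^0)$ and give each path the weight $\W(\xi)e^{\spr{h^0}X-\lambda|\xi|}$. For $T\ge1$, let $B_T$ be the total weight of the paths $\sfe\,\omega$, with $\omega$ a bridge, that gain height $T$.

Suppose that $e^{\beta T}B_T>1$ for some $T$. Then, for some $\lambda'>\lambda$, the sum of $\W(\xi)e^{\spr hX-\lambda'|\xi|}$ over a finite family of these paths exceeds $1$. A concatenation of members of the family determines its factors, and $\W$ is multiplicative over them. Hence $\sum_ne^{-\lambda'n}\Z^h_n=\infty$, and $f(h)\ge\lambda'$, as required.

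Otherwise $\sum_TB_T<\infty$. Consider a path that stays strictly above its starting point. Cut it at its last highest vertex, cut the remainder at its last lowest vertex, and so on. Up to a reflection of the height, the pieces are counted by $B_{T_1},B_{T_2},\dots$ with $T_1>T_2>\cdots$. Applying \eqref{eq:rep} at the first step of each piece, we see that these paths, including the empty one, have total weight at most $S=\prod_T(1+B_T)<\infty$.

Now cut an arbitrary path at its last lowest vertex. The second part is of the type just considered. So is the first, once it is reversed, reflected and preceded by a step $\sfe$. Therefore $\sum_ne^{-\lambda n}\Z_n^{h^0}\le e^\lambda S^2$, which contradicts $\Z^{h^0}_n\ge ce^{\lambda n}$.
\end{proof}

\begin{lemma}\label{lem:gap}
If $\beta>0$, then $\limsup_n\frac1n\log\Z_n^h[\text{no break}]<f(h)$.
\end{lemma}

\begin{proof}
Give each path the weight $\W(\xi)e^{\spr hX-|\xi|f(h)}$, so that $E^n$ has total weight $e^{o(n)}$.

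\emph{Few blocks are slow.} Cut $(0,n]$ into blocks of $r$ steps and a shorter final block. A block is \emph{slow} if it gains height at most $\kappa r$; the final block is always declared slow. Apply \eqref{eq:rep} at the first step of each block. A full block contributes at most $\Z^h_1\Z^h_{r-1}e^{-rf(h)}=e^{o(r)}$. By Lemma~\ref{lem:strict}, we can fix $\kappa\in(0,1)$ such that, for all large $r$, a slow full block contributes at most
\[
e^{\beta\kappa r}\,\Z_1^{h^0}\Z_{r-1}^{h^0}\,e^{-rf(h)}\le e^{-cr}.
\]
Let $\delta=\kappa/12$. The paths with more than $\delta n/r$ slow full blocks have weight at most $C_r(2e^{o(r)-c\delta r})^{n/r}$. Fix $r$ so large that this decays exponentially in $n$. It remains to bound the weight of the set $\calE$ of break-free paths with at most $\delta n/r+1$ slow blocks.

\emph{Many levels are crossed quickly.} A path in $\calE$ ends at height at least $\kappa n-2\delta n-2r$. Call a level $\ell$ between $0$ and the final height \emph{good} if no slow block starts at a height in $(\ell-2r,\ell+2r)$. There are at least $\kappa n/2-6r$ good levels.

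Let $\ell$ be good. A block crossing $\ell$ starts in $(\ell-r,\ell+r)$, and every block starting there gains more than $\kappa r$. Moreover, once a block starts at height at least $\ell+r$, so do all later blocks. Hence the interval $I_\ell$ running from the first to the last step crossing $\ell$ has at most $R=r(2/\kappa+1)$ elements. Good levels more than $2R$ apart have disjoint intervals. For large $n$, we can thus select for each $\xi\in\calE$ a set of $M=\lfloor c_1n\rfloor$ good levels with disjoint intervals, where $c_1>0$.

\emph{Creating breaks.} Given a set $S$ of $k$ selected levels, let $\xi^S$ be obtained by replacing every step in $\bigcup_{\ell\in S}I_\ell$ by $\sfe$. In $\xi$, the retained portions lie in the disjoint slabs delimited by the levels in $S$. The first ends at its maximal height, the last starts at its minimal height, and the others are bridges. So all replaced steps are breaks of $\xi^S$. By \eqref{eq:rep}, $\W(\xi^S)\ge\W(\xi)$, and the weight of $\xi^S$ is at least $e^{-2\|h\|_\infty Rk}$ times that of $\xi$.

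Any other break of $\xi^S$ is, in $\xi$, the only retained step crossing its level. Since $\xi$ has no break, one of the replaced steps crossed that level. Hence $\xi^S$ has at most $2Rk$ breaks. The pair $(\xi,S)$ is determined by $\xi^S$, the positions of the replaced steps and their former values. So the map $(\xi,S)\mapsto\xi^S$ is at most $2^{2Rk}(2d)^{Rk}$-to-one. It follows that $\binom Mk$ times the weight of $\calE$ is at most $C_1^ke^{o(n)}$, for some $C_1\ge1$. For $k=\lfloor M/(2C_1)\rfloor$ we have $\binom Mk\ge(2C_1)^k$, so the weight of $\calE$ is at most $2^{-k}e^{o(n)}$.
\end{proof}

\subsection{Free energy and amplitude}

\begin{proposition}\label{pro:hom}
The amplitude $\chi$ exists and is positive on $\bbR^d\setminus\{0\}$. Each compact subset of $\bbR^d\setminus\{0\}$ has a complex neighborhood to which $f$ and $\chi$ extend analytically and on which, uniformly,
\begin{equation}\label{eq:hom}
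e^{-nf(z)}\Z^z_n=\chi(z)+O(e^{-cn}).
\end{equation}
Moreover, uniformly in $n\ge1$ and in $h$ in a compact subset of $\{\spr h\sfe>0\}$,
\begin{equation}\label{eq:bridges}
\Z^h_n[\xi=\sfe\,\omega\text{ for a bridge }\omega]\ge c\,e^{nf(h)}.
\end{equation}
\end{proposition}

\begin{proof}
By compactness it suffices to work near one point $h$, with $\spr h\sfe>0$. Let $\mathsf N,\mathsf L,\mathsf R,\mathsf P$ be the sums of $\W(\xi)e^{\spr zX}s^{|\xi|}$ over, respectively, the break-free paths and the possible pieces $\omega^{\mathrm L}\sfe$, $\omega^{\mathrm R}$ and $\omega^1\sfe$ of \eqref{eq:decomp}. Then
\[
\sum_n\Z^z_ns^n=\mathsf N+\frac{\mathsf L\,\mathsf R}{1-\mathsf P}.
\]
Put $s_0=e^{-f(h)}$. By Lemma~\ref{lem:gap}, the four series are analytic for $z$ near $h$ and $|s|<s_0+c$. At $z=h$ all coefficients are nonnegative and the left side has radius of convergence $s_0$, which forces $\mathsf P(h,s_0)=1$. The coefficient of $s$ in $\mathsf P$ is positive, so $s_0$ is the only zero of $1-\mathsf P(h,\cdot)$ in $|s|\le s_0$, and it is simple.

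For $z$ near $h$ there is therefore a unique zero $s(z)$ in a slightly larger disc, and it is simple and analytic in $z$. The residue theorem gives \eqref{eq:hom}, with $f(z)=-\log s(z)$ and with $\chi=\mathsf L\mathsf R/(s\,\partial_s\mathsf P)$ evaluated at $s(z)$. The same argument applies to $1/(1-\mathsf P)$, whose coefficients are the positive quantities on the left of \eqref{eq:bridges}.
\end{proof}

\subsection{Common breaks and free steps}

In a path of length $m$, the $j$-th step is \emph{central} if $m/3<j\le2m/3$. It is \emph{free} if $j$ is even and the steps $j-1$ and $j+1$ are central breaks. A free step belongs to $E\setminus\{-\sfe\}$, and each element of this set is a one-step bridge. Changing a free step to another element of $E\setminus\{-\sfe\}$ therefore changes neither $\W$ nor the set of breaks among the other steps. In particular, it does not change the set of free steps.

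\begin{lemma}\label{lem:renewal}
Uniformly in $h$ in a compact subset of $\{\spr h\sfe>0\}$, each of the following has probability at least $1-Ce^{-cm}$:
\begin{enumerate}
\item two independent paths with law $\bbP^h_m$ have a common central break;
\item a path with law $\bbP_m^h$ has at least $cm$ free steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathsf l(j),\mathsf p(j),\mathsf r(j)$ be the terms of degree $j$ of $\mathsf L,\mathsf P,\mathsf R$ at $(h,e^{-f(h)})$. They are at most $Ce^{-cj}$. Also $\mathsf p$ is a probability distribution, and $\mathsf l(1)=\mathsf p(1)\ge c$. The probability that the breaks are exactly $j_1<\dots<j_k$ is at most
\[
C\,\mathsf l(j_1)\,\mathsf p(j_2-j_1)\cdots\mathsf p(j_k-j_{k-1})\,\mathsf r(m-j_k).
\]
Let $\mathbf P$ be the law of the renewal process with increments distributed as $\mathsf p$ and with delay law proportional to $\mathsf l$. Summing separately over $j_k\le2m/3$ and $j_k>2m/3$, we obtain $\bbP^h_m(\calE)\le Ce^{-cm}+C\mathbf P(\calE)$ for every event $\calE$ determined by the central breaks. It thus suffices to argue under $\mathbf P$.

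For the first claim, let $s_0=\lfloor m/3\rfloor+1$, and let $s_{i+1}$ be the first point $\ge s_i$ of the first copy for even $i$, and of the second copy for odd $i$. Reveal each copy only as far as needed. Given the past, $s_{i+1}-s_i$ has a uniformly exponential tail. For $i\ge1$, once $s_{i+1}$ is revealed, the event $s_{i+2}=s_{i+1}$ has probability at least $\mathsf p(1)^{s_{i+1}-s_i}$. So every two stages produce a common point with conditional probability at least $c$. If $\delta$ is small, then with probability $1-Ce^{-cm}$ a common point appears within $\lfloor\delta m\rfloor$ stages, and $s_{\lfloor\delta m\rfloor}\le2m/3$.

For the second claim, group the increments following $s_1$ in threes. Independently, each group equals $(1,1,1)$ with probability $\mathsf p(1)^3$. Such a group yields a free step if it lies in the central third. For small $\delta$, the first $\lfloor\delta m\rfloor$ groups lie there with probability $1-Ce^{-cm}$. A binomial tail bound concludes the proof.
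\end{proof}

\begin{corollary}\label{cor:f}
For $h\ne0$, the matrix $H_f(h)$ is positive definite and $\|\nabla f(h)\|_1<1$. If $\spr h\sfe>0$, then $\spr{\nabla f(h)}\sfe>0$. The function $f$ is strictly convex on $\bbR^d$.
\end{corollary}

\begin{proof}
Under $\bbP^h_m$, condition on the set of free steps and on all other steps. The free steps are then independent, with law proportional to $e^{\spr h\cdot}$ on $E\setminus\{-\sfe\}$. This set is contained in no affine hyperplane. So the variance of $\spr uX$ is at least $cm|u|^2$ for large $m$. By \eqref{eq:hom} and Cauchy's formula, this variance is $m\spr u{H_f(h)u}+O(1)$, and $H_f(h)$ is positive definite. Strict convexity follows. Since $\nabla f$ is an open map on $\bbR^d\setminus\{0\}$ with values in the closed unit $\ell^1$-ball, it takes values in the open ball. The remaining claim follows from Lemma~\ref{lem:strict} and convexity.
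\end{proof}

\section{Sharp estimates under a slowly varying tension}\label{sec:slow}

For a profile $h:[0,1]\to\bbR^d\setminus\{0\}$, set $\eta(t)=\int_0^t\nabla f(h(s))\,\dd s$ and $\Sigma(t)=\int_0^tH_f(h(s))\,\dd s$. Let $\calP(\Lambda)$ be the class of $C^2$ profiles such that, for all $s,t$,
\[
\|h\|_{C^2}\le\Lambda,\qquad|h(t)|\ge1/\Lambda,\qquad|\eta(t)-\eta(s)|\ge|t-s|/\Lambda .
\]
Throughout this section $h\in\calP(\Lambda)$, the integer $n$ is large in terms of $\Lambda$, and all estimates are uniform over $\calP(\Lambda)$.

Let $t_j=(j-\frac12)/n$ and $v_j=\nabla f(h(t_j))$. For an interval $I\subset(0,n]$, a path $\xi\in E^I$ and complex vectors $\mathbf u=(u_j)$, define
\begin{equation}\label{eq:w}
\begin{gathered}
w(\xi)=\W(\xi)\exp\sum_{j\in I}\bigl[\spr{h(t_j)}{\xi_j}-f(h(t_j))\bigr],\\
\sfG_I(\mathbf u)=\sum_{\xi\in E^I}w(\xi)\exp\sum_{j\in I}\spr{u_j}{\xi_j}.
\end{gathered}
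\end{equation}
We write $\sfG_I(u)$ when all $u_j$ equal $u$, and $\sfG_I=\sfG_I(0)$. We omit $I$ when $I=(0,n]$. Until we know that $\sfG_I$ is bounded, errors are expressed through
\[
K_I=\max\{\sfG_{I'}:I'\subsetneq I\text{ an interval}\}\ge\sfG_\varnothing=1 .
\]

\subsection{Windows}

A \emph{window} is a nonempty interval $U=(b,b']$ with $|U|\le\sqrt n$. Put $t_U=(b+b')/(2n)$ and $h_U=h(t_U)$, and choose $\sfe\in E$ maximizing $\spr{h_U}\sfe$. Breaks, central steps and free steps \emph{in $U$} are those of the restriction of the path to $U$, for this direction.

On $E^U$, replacing each $h(t_j)$ by $h_U$ changes $w$ by a bounded factor. Hence $w\le C\bbP^{h_U}_{|U|}$ there, by \eqref{eq:hom}. Apply \eqref{eq:rep} at the steps adjacent to $U$. For $U\subset I$ and an event $\calE$ depending only on the steps in $U$, we obtain
\begin{equation}\label{eq:local}
\sfG_I[\calE]\le CK_I^2\,\bbP^{h_U}_{|U|}(\calE).
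\end{equation}

Let $\epsilon=1/(20\Lambda)$ and $1\le m\le\sqrt n$. For $\xi\in E^I$, let $D_m(\xi)$ be the maximum of $|\sum_{j\in U}(\xi_j-v_j)|$ over the intervals $U\subset I$ with $|U|\le m$. Call $\xi$ \emph{$m$-regular} if $D_m(\xi)\le\epsilon m$. For such $U$ and $|u|\le c$, \eqref{eq:hom} bounds the $\bbP^{h_U}_{|U|}$-expectation of $\exp\sum_{j\in U}\spr u{\xi_j-v_j}$ by $Ce^{Cm|u|^2}$. Chernoff's inequality and \eqref{eq:local} then give
\begin{equation}\label{eq:regular}
\sfG_I[\text{not $m$-regular}]\le CK_I^2|I|^2e^{-cm}.
\end{equation}

\begin{lemma}\label{lem:factor}
Let $\xi\in E^I$ satisfy $D_m(\xi)\le2\epsilon m$, and let $j$ be a central break in a window $U\subset I$ of length $m$. Then $\xi$ visits no vertex both before and after step $j$.
\end{lemma}

\begin{proof}
Otherwise $\sum_{k\in I'}\xi_k=0$ for an interval $I'\ni j$. Since $j$ is a break in $U$, we have $I'\not\subset U$. Since $j$ is central, $|I'|\ge m/3$. Thus
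\[
\Bigl|\sum_{k\in I'}v_k\Bigr|\le2\epsilon m\lceil|I'|/m\rceil\le6\epsilon|I'| .
\]
But the left side is at least $|I'|(1/\Lambda-C/n)$ by the definition of $\calP(\Lambda)$, a contradiction.
\end{proof}

\subsection{Exchanging two polymers}

The next lemma adapts the coupling of two renewal processes at a common renewal.

\begin{lemma}\label{lem:exchange}
Let $b_0\le b_1<b_2\le b_3$ and
\[
I=(b_0,b_3],\quad A=(b_0,b_2],\quad B=(b_1,b_3],\quad U=(b_1,b_2],
\]
with $|U|=m\le\sqrt n$. If $\sum_{j\in I}\|\operatorname{Re}u_j\|_\infty\le1$, then
\[
\bigl|\sfG_I(\mathbf u)\sfG_U(\mathbf u)-\sfG_A(\mathbf u)\sfG_B(\mathbf u)\bigr|\le CK_I^4|I|^2e^{-cm}.
\]
\end{lemma}

\begin{proof}
The two products are sums over $E^I\times E^U$ and over $E^A\times E^B$. Call a pair in either set \emph{matched} if its two paths have a common central break in $U$. For a matched pair, let $j$ be the first such break, and exchange the parts of the two paths that come after step $j$. In $U$, the step $j$ remains a break of both paths, and the status of any other step depends only on the steps on the same side of $j$. The set of common breaks is therefore unchanged. So the exchange is a bijection between the matched pairs of the two sets.

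It preserves the product of all the factors attached to single steps. Suppose that one of two corresponding pairs consists of $m$-regular paths. Then all four paths satisfy $D_m\le2\epsilon m$. By Lemma~\ref{lem:factor}, their weights $\W$ factorize at $j$, and the two pairs contribute equally.

All other terms come from pairs that are unmatched or contain a path that is not $m$-regular. The factors involving $\mathbf u$ are bounded in modulus. By \eqref{eq:local}, applied to each path, and Lemma~\ref{lem:renewal}, the unmatched pairs contribute at most $CK_I^4e^{-cm}$. By \eqref{eq:regular} for one path and \eqref{eq:local} for the other, the remaining pairs contribute at most $CK_I^4|I|^2e^{-cm}$.
\end{proof}

\subsection{A local expansion of the partition function}

For $\mathbf z\in(\bbC^d)^k$ let $\Z_k(\mathbf z)=\sum_{\xi\in E^k}\W(\xi)\exp\sum_j\spr{z_j}{\xi_j}$, with $\Z_0=1$. Let $q\in\bbR^d$ satisfy $1/\Lambda\le|q|\le\Lambda$. On the polydisc $\max_j\|z_j-q\|_\infty<1/(4k)$,
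\begin{equation}\label{eq:polydisc}
|\Z_k(\mathbf z)/\Z_k^q-1|\le e^{1/4}-1<\tfrac13 .
\end{equation}
Using the principal logarithm, we can therefore define analytic functions on this polydisc by $\Delta_1=\log\Z_1$ and, for $k\ge2$,
\begin{multline*}
\Delta_k(\mathbf z)=\log\Z_k(z_1,\dots,z_k)+\log\Z_{k-2}(z_2,\dots,z_{k-1})\\
-\log\Z_{k-1}(z_1,\dots,z_{k-1})-\log\Z_{k-1}(z_2,\dots,z_k).
\end{multline*}
They are invariant under reversal of $\mathbf z$. Summing over the nonempty intervals $U\subset(0,k]$ telescopes to
\begin{equation}\label{eq:mobius}
\log\Z_k(\mathbf z)=\sum_U\Delta_{|U|}\bigl((z_j)_{j\in U}\bigr).
\end{equation}

\begin{lemma}\label{lem:Delta}
If $\max_j\|z_j-q\|_\infty\le1/(8k)$, then $\Delta_k$ and its partial derivatives of order at most $2$ are bounded at $\mathbf z$ by $Ce^{-ck}$.
\end{lemma}

\begin{proof}
The constant profiles $q$ all belong to one class $\calP(\Lambda')$. For them $K_I\le C$, by \eqref{eq:hom}, and the weights do not depend on $n$. For $k\ge3$, apply Lemma~\ref{lem:exchange} with $(b_0,b_1,b_2,b_3)=(0,1,k-1,k)$, $u_j=z_j-q$ and any large $n$. By \eqref{eq:polydisc} and \eqref{eq:hom}, $|\sfG_A(\mathbf u)\sfG_B(\mathbf u)|\ge c$. Hence $e^{\Delta_k}=1+O(e^{-ck})$ on the polydisc of radius $1/(4k)$. The same two estimates show, for all $k$, that $|\Delta_k|\le C$ and $|\operatorname{Im}\Delta_k|\le4\arcsin\frac13<\frac\pi2$. So $|\Delta_k|\le Ce^{-ck}$ there. Cauchy's estimates for the derivatives cost only a power of $k$.
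\end{proof}

For the rest of this section, $m=\lceil\log^2n\rceil$. For $I=(b,b']$ and small $\theta\in\bbR^d$, set
\begin{multline*}
F_I(\theta)=n\int_{b/n}^{b'/n}\bigl[f(h(t)+\ii\theta)-f(h(t))\bigr]\dd t\\
+\tfrac12\log\chi\bigl(h(b/n)+\ii\theta\bigr)+\tfrac12\log\chi\bigl(h(b'/n)+\ii\theta\bigr).
\end{multline*}
By Corollary~\ref{cor:f},
\begin{equation}\label{eq:Ref}
\operatorname{Re}f(h(t)+\ii\theta)-f(h(t))\le-c|\theta|^2 .
\end{equation}

\begin{proposition}\label{pro:adiabatic}
We have $\sfG_I\le C$ for all intervals $I\subset(0,n]$. If $|I|\ge m$ and $|\theta|\le m^{-2}$, then
\[
\sfG_I(\ii\theta)=\exp\bigl(F_I(\theta)+O(1/n)\bigr)+O(e^{-cm}).
\]
\end{proposition}

\begin{proof}
Let $z(t)=h(t)+\ii\theta$. If $|U|=k\le m+1$, then $(z(t_j))_{j\in U}$ satisfies the hypothesis of Lemma~\ref{lem:Delta} with $q=h_U$. We may thus define
\[
T_I=\exp\Bigl(\sum_{U\subset I,\ 1\le|U|\le m+1}\Delta_{|U|}\bigl((z(t_j))_{j\in U}\bigr)-\sum_{j\in I}f(h(t_j))\Bigr),
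\]
where $U$ runs over intervals. By \eqref{eq:mobius}, $T_I=\sfG_I(\ii\theta)$ whenever $|I|\le m+1$.

\emph{Evaluation of $T_I$.} Let $I=(b,b']$ with $|I|\ge m$. Write $\bar\Delta_k(t)=\Delta_k(z(t),\dots,z(t))$. This function has $C^2$ norm at most $Ce^{-ck}$. For $|U|=k$ and $j\in U$,
\[
z(t_j)=z(t_U)+(t_j-t_U)h'(t_U)+O(k^2/n^2).
\]
At a constant sequence, the gradient of $\Delta_k$ is symmetric under reversal of $U$, whereas $t_j-t_U$ is antisymmetric. The first-order term in Taylor's formula therefore cancels, and
\[
\Delta_k\bigl((z(t_j))_{j\in U}\bigr)=\bar\Delta_k(t_U)+O(e^{-ck}/n^2).
\]
As $U$ runs over the subintervals of $I$ of length $k$, the $t_U$ are the midpoints of cells of width $1/n$ that tile $[\frac bn+\frac{k-1}{2n},\frac{b'}n-\frac{k-1}{2n}]$. By the midpoint rule, these intervals contribute
\[
n\int_{b/n}^{b'/n}\bar\Delta_k(t)\,\dd t+\frac{1-k}2\bigl(\bar\Delta_k(b/n)+\bar\Delta_k(b'/n)\bigr)+O(e^{-ck}/n).
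\]
For $r\in\{m,m+1\}$, \eqref{eq:mobius} and \eqref{eq:hom} give
\[
\sum_{k\le r}(r-k+1)\bar\Delta_k(t)=rf(z(t))+\log\chi(z(t))+O(e^{-cm}).
\]
The branches of the logarithm agree, because the right side has imaginary part $O(1/m)$. Comparing the two values of $r$, we find, up to errors $O(e^{-cm})$,
\[
\sum_{k\le m+1}\bar\Delta_k(t)=f(z(t)),\qquad\sum_{k\le m+1}(1-k)\bar\Delta_k(t)=\log\chi(z(t)).
\]
Sum over $k$, and apply the midpoint rule also to $\sum_jf(h(t_j))$. The result is
\begin{equation}\label{eq:T}
T_I=\exp\bigl(F_I(\theta)+O(1/n)\bigr).
\end{equation}

\emph{Comparison with $\sfG_I$.} For $b+m<l\le b'$, let $I_l=(b,l]$, $U=(l-1-m,l-1]$ and $B=(l-1-m,l]$. By the definition of $T$,
\[
T_{I_l}/T_{I_{l-1}}=T_B/T_U=\sfG_B(\ii\theta)/\sfG_U(\ii\theta),
\]
and $|\sfG_U(\ii\theta)|\ge c$ by \eqref{eq:T}. Lemma~\ref{lem:exchange} therefore yields
\[
\sfG_{I_l}(\ii\theta)=\frac{T_{I_l}}{T_{I_{l-1}}}\,\sfG_{I_{l-1}}(\ii\theta)+O(K_I^4n^2e^{-cm}).
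\]
By \eqref{eq:T} and \eqref{eq:Ref}, $|T_I/T_{I_l}|\le C$. Iterating over $l$ gives
\begin{equation}\label{eq:GT}
\sfG_I(\ii\theta)=T_I+O(K_I^4n^3e^{-cm}).
\end{equation}

\emph{Removing $K_I$.} Take $\theta=0$. We know that $\sfG_I$ is bounded when $I$ is a window. Together with \eqref{eq:T} and \eqref{eq:GT}, this gives a constant $C_0\ge1$ with $\sfG_I\le C_0+CK_I^4n^3e^{-cm}$ for all nonempty $I$. For large $n$ we have $C(C_0+1)^4n^3e^{-cm}\le1$. Induction on $|I|$ then shows that $\sfG_I\le C_0+1$ for all $I$. Inserting this bound in \eqref{eq:GT} completes the proof.
\end{proof}

\subsection{The local limit theorem}

Let $\Theta=2\pi\bbZ^d\cup((\pi,\dots,\pi)+2\pi\bbZ^d)$. Away from $\Theta$, we bound the characteristic function by exhibiting conditionally independent steps, a familiar device for lattice systems \cite{DT}.

\begin{lemma}\label{lem:far}
If $|I|\ge n/5$ and $\operatorname{dist}(\theta,\Theta)\ge m^{-2}$, then $|\sfG_I(\ii\theta)|\le Ce^{-cm}$.
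\end{lemma}

\begin{proof}
Fix a window $U\subset I$ of length $M=m^5$, and let $k=\lfloor\kappa M\rfloor$ for a small constant $\kappa\le\epsilon/2$. Among the paths with at least $k$ free steps in $U$, declare two paths equivalent if one is obtained from the other by changing its first $k$ free steps within $E\setminus\{-\sfe\}$. Each class is a copy of $(E\setminus\{-\sfe\})^k$. Keep the classes that contain an $M$-regular path. By \eqref{eq:local}, \eqref{eq:regular} and Lemma~\ref{lem:renewal}, all remaining paths together have weight at most $Cn^2e^{-cM}$.

Every path in a kept class has $D_M\le\epsilon M+2k\le2\epsilon M$. By Lemma~\ref{lem:factor}, its weight $\W$ factorizes at the breaks on both sides of each free step, so $\W$ is constant on the class. The contribution of the class to $\sfG_I(\ii\theta)$ is thus its total weight times a product of $k$ characteristic functions. Each is that of a law on $E\setminus\{-\sfe\}$ giving mass at least $c$ to every point. The differences of these points generate the lattice $\{x\in\bbZ^d:\|x\|_1\text{ even}\}$, whose dual lattice is $\Theta/2\pi$. So each factor has modulus at most $1-c\operatorname{dist}(\theta,\Theta)^2$, and the product is at most $e^{-ckm^{-4}}\le e^{-cm}$. Since $\sfG_I\le C$, the lemma follows.
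\end{proof}

\begin{proposition}\label{pro:LLT}
If $|I|\ge n/5$, then $\sfG_I[X=x]\le Cn^{-d/2}$ for all $x$. If $\|x\|_1\equiv n\pmod 2$ and $y=(x-n\eta(1))/\sqrt n$, then
\[
\sfG[X=x]=\frac{2\sqrt{\chi(h(0))\chi(h(1))}}{\sqrt{(2\pi n)^d\det\Sigma(1)}}
\Bigl(e^{-\frac12\spr y{\Sigma(1)^{-1}y}}+O\Bigl(\frac{|y|}{\sqrt n}+\frac1n\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
We may assume that $\|x\|_1\equiv|I|\pmod2$. Then $e^{-\ii\spr\theta x}\sfG_I(\ii\theta)$ is $\Theta$-periodic. By Fourier inversion, Lemma~\ref{lem:far} and Proposition~\ref{pro:adiabatic},
\[
\sfG_I[X=x]=\frac2{(2\pi)^d}\int_{|\theta|\le m^{-2}}e^{-\ii\spr\theta x+F_I(\theta)+O(1/n)}\,\dd\theta+O(e^{-cm}).
\]
By \eqref{eq:Ref}, the integrand has modulus at most $Ce^{-cn|\theta|^2}$. This proves the first claim, and allows us to restrict to $\theta=u/\sqrt n$ with $|u|\le\log n$. In that range, for $I=(0,n]$, Taylor's formula shows that the integrand equals
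\[
\sqrt{\chi(h(0))\chi(h(1))}\;e^{-\ii\spr uy-\frac12\spr u{\Sigma(1)u}}
\Bigl(1+\frac{P(u)}{\sqrt n}+O\Bigl(\frac{1+|u|^6}n\Bigr)\Bigr),
\]
where $P$ is an odd polynomial of degree at most $3$ with bounded coefficients. The term containing $P$ integrates to zero when $y=0$, and hence to $O(|y|/\sqrt n)$ in general. The Gaussian integral gives the main term.
\end{proof}

\subsection{Fluctuations of the pinned polymer}

Let $|x_n-n\eta(1)|\le\Lambda$. Let $\bbQ_n$ be the probability measure on $\{\xi\in E^n:X=x_n\}$ proportional to $w$, and let $Y_n=\sqrt n(\zeta_n-\eta)$. Write $[y]_{1/4}$ for the H\"older seminorm of exponent $1/4$. For $\psi\in C^2([0,1];\bbR^d)$, set
\[
L_\psi(y)=-\int_0^1\spr{\psi'}y\,\dd t,\qquad\sigma^2_\psi=\int_0^1\spr\psi{H_f(h)\psi}\,\dd t .
\]

\begin{proposition}\label{pro:pinned}
\leavevmode
\begin{enumerate}
\item For all $r\ge0$, $\bbQ_n([Y_n]_{1/4}\ge r)\le Ce^{-cr^2}$.
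\item For each $\psi$ there are $c_\psi,C_\psi>0$ such that, for $0\le r\le c_\psi\sqrt n$,
\[
\bbQ_n\bigl[e^{rL_\psi(Y_n)}\bigr]\le C_\psi\exp\bigl(\tfrac12r^2\sigma_\psi^2+C_\psi r^3/\sqrt n\bigr).
\]
\item Let the profile depend on $n$ and converge uniformly. Then $Y_n$ converges in law to the Gaussian process \eqref{eq:cov} built from the limiting profile.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} For constant $u\in\bbR^d$ with $|u|\le c$, we have $h+u\in\calP(2\Lambda)$. Proposition~\ref{pro:adiabatic} for this profile gives, for every interval $I$,
\[
\sfG_I(u)\le C\exp\sum_{j\in I}\bigl[f(h(t_j)+u)-f(h(t_j))\bigr]\le C\exp\Bigl(\sum_{j\in I}\spr u{v_j}+C|I||u|^2\Bigr).
\]
Let $S_I=\sum_{j\in I}(\xi_j-v_j)$. Since $|S_I|\le2|I|$, this range of $u$ suffices for Chernoff's inequality to give
\begin{equation}\label{eq:subG}
\sfG_I\bigl[|S_I|>r|I|^{1/2}\bigr]\le Ce^{-cr^2}\qquad\text{for all }r\ge0 .
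\end{equation}
Let $|I|\le n/2$, and apply \eqref{eq:rep} at the steps adjacent to $I$. One of the two outer intervals has length at least $n/5$. Sum over its steps first. Its displacement is fixed by the other steps, so Proposition~\ref{pro:LLT} provides a factor $Cn^{-d/2}$. The other outer interval contributes at most $C$. Since $\sfG[X=x_n]\ge cn^{-d/2}$, the bound \eqref{eq:subG} also holds under $\bbQ_n$.

Longer intervals can be split in three, and $Y_n$ is $2\sqrt n$-Lipschitz. Hence
\[
\bbQ_n\bigl(|Y_n(t)-Y_n(s)|>r|t-s|^{1/2}\bigr)\le Ce^{-cr^2}\qquad\text{for all }s,t\in[0,1].
\]
For $r\ge1$, the probability that for some $k$ the increment over some dyadic interval of length $2^{-k}$ exceeds $r2^{-k/4}$ is at most $\sum_kC2^k\exp(-cr^22^{k/2})\le Ce^{-cr^2}$. Outside this event, $[Y_n]_{1/4}\le Cr$.

\emph{2.} Put $s=r/\sqrt n$ and $\tilde h=h+s\psi$. For $s\le c_\psi$ this profile is in $\calP(2\Lambda)$; we mark its quantities with a tilde. On $\{X=x_n\}$, the midpoint rule and an integration by parts give
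\[
\sum_j\spr{\psi(t_j)}{\xi_j}=n\int_0^1\spr\psi{\nabla f(h)}\,\dd t+\sqrt n\,L_\psi(Y_n)+O(1).
\]
Expanding $f(\tilde h)$ to second order in $s$, we obtain
\begin{equation}\label{eq:laplace}
\bbQ_n\bigl[e^{rL_\psi(Y_n)}\bigr]=\frac{\tilde\sfG[X=x_n]}{\sfG[X=x_n]}\exp\Bigl(\tfrac12r^2\sigma_\psi^2+O(r^2s+s+1/n)\Bigr).
\end{equation}
The ratio is bounded, by Proposition~\ref{pro:LLT}.

\emph{3.} Take $r=1$ in \eqref{eq:laplace}. Then $(x_n-n\tilde\eta(1))/\sqrt n\to-b_\psi$, where $b_\psi=\int_0^1H_f(h)\psi\,\dd t$ and $h$ now denotes the limiting profile. By Proposition~\ref{pro:LLT},
\[
\bbQ_n\bigl[e^{L_\psi(Y_n)}\bigr]\to\exp\bigl(\tfrac12\sigma^2_\psi-\tfrac12\spr{b_\psi}{\Sigma(1)^{-1}b_\psi}\bigr).
\]
Write $Y(t)=B(t)-\Sigma(t)\Sigma(1)^{-1}B(1)$, with $B$ centered Gaussian with independent increments and covariance $\Sigma(t)$. Then $L_\psi(Y)=\int\spr\psi{\dd B}-\spr{b_\psi}{\Sigma(1)^{-1}B(1)}$, so the limit above is $\bbE[e^{L_\psi(Y)}]$. The $L_\psi$ form a vector space of functionals that determines laws on $C([0,1];\bbR^d)$. Tightness follows from the first part.
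\end{proof}

\section{The minimizing curve}\label{sec:VP}

\subsection{Proof of Proposition~\ref{pro:VP}}

The function $p\mapsto\int_0^1f(p+tg)\,\dd t-\spr pa$ is strictly convex and is at least $(1-\|a\|_1)\|p\|_\infty-\|g\|_\infty$. It is differentiable by dominated convergence, since $p+tg$ vanishes for at most one $t$. So it has a unique critical point. This is its minimum, and it depends continuously on $(g,a)$.

Minimality of $\eta_*$ follows from the convexity argument of \cite{KV}. For $\zeta\in\calL_a$ we have $J(\zeta')\ge\spr{h_*}{\zeta'}-f(h_*)$. Where $h_*\ne0$, equality holds if and only if $\zeta'=\nabla f(h_*)$. Also $\spr{h_*}{\zeta'}+\spr g\zeta$ is the derivative of $\spr{h_*}\zeta$. Integrating, we get $\calB_g(\zeta)\ge\Psi(g,a)$, with equality exactly when $\zeta=\eta_*$.\qed

\subsection{Taut minimizers are simple curves}

\begin{lemma}\label{lem:simple}
Under \textup{(V1)} and \textup{(V2)}, $h_*\in\calP(\Lambda)$ for some $\Lambda$. For constant fields, one $\Lambda$ serves for all pairs in a compact set of taut pairs.
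\end{lemma}

\begin{proof}
By (V2) and Corollary~\ref{cor:f}, $h_*$ is $C^2$ and $\eta_*'$ never vanishes. Suppose that $\eta_*(s)=\eta_*(t)$ with $s<t$. Since $J$ is even, traversing this loop backwards gives another minimizer. By uniqueness, $\eta_*(u)=\eta_*(s+t-u)$ on $[s,t]$. Then $\eta_*'(\frac{s+t}2)=0$, a contradiction. So the continuous function $(s,t)\mapsto\int_0^1\eta_*'(s+u(t-s))\,\dd u$ has no zero on $[0,1]^2$, and is bounded away from zero. For constant fields it is also jointly continuous in $(s,t,g,a)$, which gives the uniformity.
\end{proof}

\subsection{A logarithmic upper bound}

The next lemma plays the role of the coarse-graining and stability estimates of \cite{KV}. It does not require tautness.

\begin{lemma}\label{lem:LD}
Let $V$ be continuous, assume \textup{(V1)}, and let $x_n/n\to a$. Then $\Z^V_{n,x_n}\le e^{-n\calB_V(\eta_*)+o(n)}$. For each $\delta>0$ there is $c_\delta>0$ such that, for large $n$,
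\[
\Z^V_{n,x_n}\bigl[\|\zeta_n-\eta_*\|_\infty\ge\delta\bigr]\le e^{-n(\calB_V(\eta_*)+c_\delta)}.
\]
\end{lemma}

\begin{proof}
Let $u\in C^1([0,1];\bbR^d)$. Cut $(0,n]$ into blocks of length about $\sqrt n$, apply \eqref{eq:rep}, and freeze $u$ on each block. This gives
\begin{equation}\label{eq:rough}
\Z_n(u(t_1),\dots,u(t_n))\le\exp\Bigl(n\int_0^1f(u)\,\dd t+o(n)\Bigr).
\end{equation}
For $\zeta\in\calL$ we have $\int J(\zeta')=\sup_{u\in C^1}\int[\spr u{\zeta'}-f(u)]$. To see this, approximate $J$ from below by finite maxima of the affine functions defining it, and then approximate the resulting simple function $u$ in $L^1$. Each functional in the supremum is continuous on $\calL$, by integration by parts. In particular $\calB_V$ is lower semicontinuous.

Given $\zeta\in\calL$ and $\epsilon>0$, choose a nearly optimal $u$. By \eqref{eq:rough}, $\zeta$ has a neighborhood $O$ with $\Z^V_{n,x_n}[\zeta_n\in O]\le e^{-n(\calB_V(\zeta)-\epsilon)}$ for large $n$. Let $F\subset\calL$ be closed. Finitely many such neighborhoods cover $F\cap\calL_a$, and by compactness they cover $F\cap\calL_{x_n/n}$ for large $n$. Hence
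\[
\limsup_n\tfrac1n\log\Z^V_{n,x_n}[\zeta_n\in F]\le-\inf_{F\cap\calL_a}\calB_V .
\]
If $\eta_*\notin F$, the infimum exceeds $\calB_V(\eta_*)$, by lower semicontinuity and (V1).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:Z} and~\ref{thm:fluct}}

Let $h(t)=p+tg$. Since $\frac1n\sum_k\gamma_k=\sum_j(1-t_j+\frac1{2n})\xi_j$, every path with $X=x$ satisfies
\begin{equation}\label{eq:parts}
\W(\xi)\,e^{-\frac1n\sum_k\spr g{\gamma_k}}=w(\xi)\exp\Bigl(\sum_{j=1}^nf(h(t_j))-\spr{h(1)}x-\frac{\spr gx}{2n}\Bigr).
\end{equation}
Take for $h$ the tension associated with $(g,a)$, where $a=x/n$. By Lemma~\ref{lem:simple}, it lies in a class $\calP(\Lambda)$ that depends only on $\calK$, and $x=n\eta(1)$. By the midpoint rule, the exponent on the right of \eqref{eq:parts} is $-n\Psi(g,a)-\spr ga/2+O(1/n)$. Theorem~\ref{thm:Z} is now Proposition~\ref{pro:LLT} with $y=0$. Moreover \eqref{eq:parts} shows that $\bbP^g_{n,x}=\bbQ_n$, so Theorem~\ref{thm:fluct} follows from parts 1 and 3 of Proposition~\ref{pro:pinned}.\qed

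\subsection{Proof of Theorem~\ref{thm:all}}

By Lemma~\ref{lem:LD}, it suffices to prove that $\Z^g_{n,x_n}\ge e^{-n\Psi(g,a)-o(n)}$. For taut pairs this follows from Theorem~\ref{thm:Z}. So let $h_*(t)=(t-t_0)g$ with $t_0\in[0,1]$, and define $w$ by \eqref{eq:w} with this profile. By \eqref{eq:parts}, we must show that $\sfG[X=x_n]\ge e^{-o(n)}$. We do so by pulling the two sides of the fold slightly apart.

\paragraph{Strands.}
Let $s<t$, and suppose that $\spr{h_*}\sfe>0$ on $[s,t]$ for some $\sfe\in E$. Let $I=(\lfloor sn\rfloor,\lfloor tn\rfloor]$. A \emph{strand over $[s,t]$} is a path in $E^I$ of the form $\sfe\,\omega\,\sfe$, with $\omega$ a bridge, such that $|\sum_{j\in I'}(\xi_j-v_j)|\le n^{4/5}$ for all intervals $I'\subset I$. After rescaling, it stays within $o(1)$ of a translate of $\eta_*|_{[s,t]}$.

The strands have total $w$-weight at least $e^{-C\sqrt n}$. Indeed, cut $I$, without its last step, into $O(\sqrt n)$ windows, and put a path $\sfe\,\omega'$, with $\omega'$ a bridge, on each of them. By \eqref{eq:bridges}, each window contributes a factor at least $c$. To handle the last condition, extend $h_*|_{[s,t]}$ to a $C^2$ profile on $[0,1]$ with positive $\sfe$-component. By Corollary~\ref{cor:f}, it lies in some $\calP(\Lambda)$. By \eqref{eq:subG}, \eqref{eq:rep} and Proposition~\ref{pro:adiabatic}, the paths violating the condition have weight at most $Cn^2e^{-cn^{3/5}}$, which is negligible.

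From now on, fix $\sfe$ with $\spr g\sfe>0$ and measure heights along $\sfe$. Let $\delta>0$ be small and $k=\lfloor\delta n\rfloor$.

\paragraph{The case $0<t_0<1$.}
The height of $\eta_*$ strictly decreases before $t_0$ and strictly increases afterwards, and $\eta_*(t_0+s)=\eta_*(t_0-s)$ whenever both are defined. So the trace $\Gamma$ of $\eta_*$ has at most one point at each height. Let $z=\eta_*(t_0\pm3\delta)$. Choose $\sfe'\in E$ orthogonal to $\sfe$ with $\spr{x_n}{\sfe'}\ge0$. Concatenate the following five pieces, placing the first two so as to start at $0$ and the last two so as to end at $x_n$:
\begin{enumerate}
\item $k$ steps $-\sfe'$;
\item a strand over $[0,t_0-3\delta]$, in direction $-\sfe$;
\item a turn, made of a leg of steps $-\sfe$, a shortest path at constant height, and a leg of steps $\sfe$;
\item a strand over $[t_0+3\delta,1]$, in direction $\sfe$;
\item $k$ steps $-\sfe'$.
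\end{enumerate}
The turn must join a point $n(z-\delta\sfe')+o(n)$ to a point $n(z+\delta\sfe')+o(n)$ in the remaining $4\delta n+O(1)$ steps. The parity is correct, since $\|x_n\|_1\equiv n$. So such a turn exists, and its legs have length $\delta n+o(n)$.

For large $n$, the pieces meet only at their junctions. Pieces 1 and 5 are disjoint because $x_n\ne0$ and $\spr{x_n}{\sfe'}\ge0$. After rescaling, piece 2 is within $o(1)$ of $\Gamma-\delta\sfe'$. This set is at positive distance from $\Gamma+[0,\delta]\sfe'$, so piece 2 avoids pieces 4 and 5. In the same way, piece 4 avoids piece 1. Apart from the junctions, each strand lies strictly below the straight piece attached to it and strictly above the leg attached to it. Each leg is within $o(1)$ of one of the half-lines $z\mp\delta\sfe'-\bbR_{\ge0}\sfe$, and so stays at positive distance from the other strand and from pieces 1 and 5. Finally, the bottom of the turn is lower than the other four pieces.

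Hence $\W$ is the product of the weights of the two strands. Their time indices are shifted by $k$, which changes $w$ by a factor $e^{O(\delta n)}$. Each of the other $O(\delta n)$ steps contributes a factor at least $c$. Thus $\sfG[X=x_n]\ge e^{-C\delta n-o(n)}$, with $C$ independent of $\delta$, and we let $\delta\downarrow0$.

\paragraph{The cases $t_0=0$ and $t_0=1$.}
For $t_0=0$, place a strand over $[\delta,1]$ so that it ends at $x_n$. It starts at a point $y=n\eta_*(\delta)+o(n)$. By Corollary~\ref{cor:f}, $\spr y\sfe\ge2$ and $\|y\|_1\le k$ for large $n$. Choose $\sfe'\in E$ orthogonal to $\sfe$ with $\spr y{\sfe'}\ge0$. Join $0$ to $y$ by $(k-\|y\|_1)/2$ steps $-\sfe'$, one step $\sfe$, and a shortest path that makes its steps $\sfe$ last. This path has length $k$, is self-avoiding, and stays below the strand. We conclude as before. For $t_0=1$, start a descending strand over $[0,1-\delta]$ at $0$, and join its end to $x_n$ by a path of the same kind traversed backwards.\qed

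\subsection{Proof of Proposition~\ref{pro:fold}}

By symmetry and uniqueness, the minimizer for $(g,x_n/n)$ is vertical. Thus $\spr{Y_n}{e_1}=\sqrt n\spr{\zeta_n}{e_1}$, and the planar curve $\rho_n=(\spr{Y_n}{e_1},\spr{\zeta_n}{e_2})$ is injective by self-avoidance. By Theorem~\ref{thm:all} and Skorokhod's representation, we may assume that along the subsequence $\rho_n\to\rho=(\calX,\spr{\eta_*}{e_2})$ uniformly, almost surely.

Suppose that $\calX(t_0+s)-\calX(t_0-s)$ has strictly opposite signs at $s_1<s_2$. For small $\delta\in(0,s_1)$, consider the map
\[
(s,u)\mapsto\rho(t_0+s+u)-\rho(t_0-s)\qquad\text{on }[s_1,s_2]\times[-\delta,\delta].
\]
Its first component has strictly opposite signs on the sides $s=s_1$ and $s=s_2$. Its second component has the sign of $u$ on the sides $u=\pm\delta$. The same holds with $\rho_n$ in place of $\rho$ for large $n$. By the Poincar\'e--Miranda theorem, the corresponding map has a zero. This contradicts the injectivity of $\rho_n$.\qed

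\subsection{Proof of Theorem~\ref{thm:V}}

We apply Laplace's method on path space, in the spirit of \cite{Bolthausen}. By Lemma~\ref{lem:simple}, Section~\ref{sec:slow} applies to the profile $h_*$. On $\{X=x_n\}$, the trapezoidal rule, the midpoint rule and (V2) give
\begin{align*}
\sum_{k=1}^nV(\gamma_k/n)&=n\int_0^1V(\zeta_n)\,\dd t+\tfrac12\bigl(V(a)-V(0)\bigr)+O(1/n),\\
\sum_{j=1}^n\spr{h_*(t_j)}{\xi_j}&=\spr{h_*(1)}{x_n}-n\int_0^1\spr{\nabla V(\eta_*)}{\zeta_n}\,\dd t+O(1/n).
\end{align*}
Since $J(\eta_*')=\spr{h_*}{\eta_*'}-f(h_*)$, the weight of a path in $\Z^V_{n,x_n}$ is therefore
\[
w(\xi)\,e^{-R_n}\exp\Bigl(-n\calB_V(\eta_*)-\spr{h_*(1)}{x_n-na}-\tfrac12\bigl(V(a)-V(0)\bigr)+O(1/n)\Bigr),
\]
where
\[
R_n=n\int_0^1\bigl[V(\zeta_n)-V(\eta_*)-\spr{\nabla V(\eta_*)}{\zeta_n-\eta_*}\bigr]\dd t .
\]
Under $\bbQ_n$, the process $Y_n$ converges in law to $Y$, and so $R_n-\calQ(Y_n)\to0$ in probability. By Lemma~\ref{lem:LD}, we may restrict to the event $\calE_n=\{\|Y_n\|_\infty<\delta\sqrt n\}$, for any fixed $\delta>0$. In view of Proposition~\ref{pro:LLT}, all the assertions will follow once we show that $e^{-R_n}\mathbf 1_{\calE_n}$ is uniformly integrable under $\bbQ_n$ for some $\delta$.

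Set $\calI=\infty$ outside $H^1_0$. Then $\calI(y)=\sup_\psi\{L_\psi(y)-\frac12\sigma^2_\psi\}$ for all continuous $y$. The set $\{\calI\le1\}$ is compact in the uniform topology, so by (V3) the maximum of $-\calQ$ on it is less than $1$. By homogeneity, there are $\epsilon>0$ and $\beta>1$ such that the quadratic form $q(y)=-\calQ(y)+\epsilon\|y\|_\infty^2$ satisfies $\calI>\beta$ on $\{q\ge1\}$.

By part 1 of Proposition~\ref{pro:pinned}, we can choose $M$ with $\bbQ_n([Y_n]_{1/4}>Mr)\le Ce^{-\beta r^2}$ for all $r$. The set
\[
\{y:\ y(0)=0,\ [y]_{1/4}\le M,\ q(y)\ge1\}
\]
is compact, so it is covered by finitely many of the open sets $\{L_\psi>\beta+\frac12\sigma_\psi^2\}$. Bound the probability that $Y_n/r$ lies in one of these by Markov's inequality and part 2 of Proposition~\ref{pro:pinned}. For some $s_1>0$ and all $0<r\le s_1\sqrt n$, we obtain
\[
\bbQ_n\bigl(q(Y_n)\ge r^2\bigr)\le Ce^{-\beta r^2+Cr^3/\sqrt n}\le Ce^{-(1+\beta)r^2/2}.
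\]
Finally, choose $\delta$ so small that $-R_n\le q(Y_n)\le s_1^2n$ on $\calE_n$. This is possible because $H_V$ is continuous. Since $(1+\beta)/2>1$, uniform integrability follows.\qed

\end{document}
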